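# The range of validity of the Brown–Shields criterion in weighted Dirichlet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** El-Fallah, Kellay and Ransford proved that an outer function in $\mathcal D_\alpha$ with continuous modulus is cyclic if its zeros lie in a generalized Cantor set of $\alpha$-capacity zero. We replace Cantor sets by countable unions of porous sets, remove the continuity hypothesis, and identify the generated invariant subspace whatever the capacity. For the classical Dirichlet space, where the Brown–Shields conjecture was recently disproved, we show that it holds whenever $\log|f|\in L^p$ for some $p>1$. For $0<\alpha<1$ we disprove the conjecture, prove a capacitary Szegő condition for cyclicity, and show that both this condition and porosity are sharp.

## 1. Introduction

For $0\le\alpha<1$, let $\mathcal D_\alpha$ be the Hilbert space of holomorphic functions on the unit disk with
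$$\|f\|_\alpha^2=|f(0)|^2+\frac1\pi\int_{\mathbb D}|f'|^2(1-|z|^2)^\alpha\,dA<\infty .$$
Let $[f]$ be the closure of the polynomial multiples of $f$. We call $f$ *cyclic* if $[f]=\mathcal D_\alpha$. Write $f^*$ for the radial limit, and put
$$Z(f)=\{\zeta\in\mathbb T: f^*(\zeta)=0\},\qquad \underline Z(f)=\{\zeta\in\mathbb T:\liminf_{z\to\zeta}|f(z)|=0\}.$$
Let $C_\alpha$ be the capacity for the kernel $t^{-\alpha}$, or $\log(4/t)$ if $\alpha=0$. "Quasi-everywhere" (q.e.) refers to $C_\alpha$. For a nonempty closed $X\subset\mathbb T$, let $d_X=\frac12\operatorname{dist}(\cdot,X)$, and let $|X_t|$ be the length of the $t$-neighbourhood of $X$ in $\mathbb T$.

A cyclic function is outer and satisfies $C_\alpha(Z(f))=0$. Brown and Shields [BS] conjectured the converse for $\alpha=0$. The weighted version is stated as a conjecture in [BEEH].

### Previous results

Let $f\in\mathcal D_\alpha$ be outer.

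* If $\underline Z(f)$ is countable, then $f$ is cyclic ([HS, RS2] for $\alpha=0$; see [BEEH] for the weighted case).
* If $\alpha=0$ and $E=\underline Z(f)$ satisfies $|E_t|=O(t^\mu)$ for some $\mu>0$ and $\int_0 dt/|E_t|=\infty$, then $f$ is cyclic [EKR2]. The integral condition is strictly stronger than $C_0(E)=0$. Other criteria require quantitative smallness of the sets $E_t$ [EKR1, EL], or conditions on iterated logarithms of $f$ [AR].
* If $|f|$ is continuous on $\overline{\mathbb D}$ and its zeros lie in a generalized Cantor set of $\alpha$-capacity zero, then $f$ is cyclic. This is the main theorem of [EKR3]. The recent paper [BEEH] treats disk algebra functions whose zero sets satisfy a regularity condition.
* For $\alpha=0$ the conjecture is false, by Chen, Fang and Guo [CFG]. Malman [Ma] gives smooth counterexamples whose zero set $E$ is a *Carleson set*, that is, $\log d_E\in L^1$.

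### New results

A closed set $X\subset\mathbb T$ is *porous* if there is $c>0$ such that every arc $I$ contains an arc of length $c|I|$ missing $X$. Points are porous, and so are generalized Cantor sets [EKR3, proof of Proposition 4.1].

**Theorem A.** *Let $0\le\alpha<1$ and let $f\in\mathcal D_\alpha$ be outer. If $\underline Z(f)$ is covered by countably many porous sets, then*
$$[f]=\{h\in\mathcal D_\alpha: h^*=0\text{ q.e. on }Z(f)\}.$$
*In particular, $f$ is cyclic if and only if $C_\alpha(Z(f))=0$.*

No continuity is assumed. Neither $\underline Z(f)$ nor the covering sets need have capacity zero.

**Theorem B.** *Let $f\in\mathcal D_0$ be outer with $C_0(Z(f))=0$. Then $f$ is cyclic in $\mathcal D_0$ under either of the following conditions.*

1. *$|f(z)|\ge\exp(-C(1-|z|)^{-\gamma})$ on $\mathbb D$ for some $\gamma\in(0,1)$. This holds if $\log|f^*|\in L^p$ for some $p>1$.*
2. *$\underline Z(f)$ is covered by countably many closed sets $X_j$ with $\log d_{X_j}\in L^{p_j}$, $p_j>1$. This holds if $\underline Z(f)$ has packing dimension less than $1$.*

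Thus the integral condition of [EKR2] can be replaced by the necessary condition. The endpoints $\gamma=1$, $p=1$ and $p_j=1$ fail by [CFG, Ma].

**Theorem C.** *Let $0<\alpha<1$. An outer function $f\in\mathcal D_\alpha$ is cyclic if*
$$\int_1^\infty C_\alpha(\{|f^*|<e^{-t}\})\,t^{\alpha-1}dt<\infty .$$

With $\alpha=1$ and length in place of capacity, this is Szegő's condition.

**Theorem D.** *Let $\eta:(0,\infty)\to(0,1]$ be nondecreasing with $\eta(0+)=0$. Let $A^\infty$ denote the holomorphic functions that are smooth on $\overline{\mathbb D}$.*

*(a) There is an outer $f\in A^\infty$ with $C_0(Z(f))=0$ that is cyclic in no $\mathcal D_\alpha$, $0\le\alpha<1$.*

*(b) For each $0<\alpha<1$ there is an outer $f\in\mathcal D_0$ with $C_0(\underline Z(f))=0$, not cyclic in $\mathcal D_\alpha$, such that*
$$\int_1^\infty C_\alpha(\{|f^*|<e^{-t}\})\,t^{\alpha-1}\eta(1/t)\,dt<\infty .$$

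*(c) For each $0<\alpha<1$ there is an outer $f\in A^\infty$, not cyclic in $\mathcal D_\alpha$, whose zero set $E$ has these properties: $C_\alpha(E)=0$; $|E_t|=O(t^\mu)$ for some $\mu>0$; and every sufficiently short arc $I$ contains an arc of length $\eta(|I|)|I|$ missing $E$.*

So for $\alpha>0$, Theorem C is sharp, the porosity constant in Theorem A cannot be allowed to tend to zero at any rate, and Theorem B(2) has no analogue. We do not characterize all cyclic vectors.

## 2. Tools

Let $m$ be normalized arclength, $\langle\psi\rangle_Y$ the mean of $\psi$ over $Y$, $\omega_z$ harmonic measure at $z$, and $P\psi(z)=\int\psi\,d\omega_z$. We often write $f$ for $f^*$; inequalities on $\mathbb T$ hold almost everywhere. Let $O[\phi]$ be the outer function with boundary modulus $\phi$ that is positive at $0$. Put
$$\mathcal B=\{f\in\mathcal D_\alpha: f\text{ outer},\ |f|\le1,\ f(0)>0\},\qquad \mathcal E(\psi)=\sum_{n\in\mathbb Z}|n|^{1-\alpha}|\hat\psi(n)|^2 .$$

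### Standard facts

For (P1)–(P3) see [AH, La].

**(P1)** $C_\alpha$ is subadditive and outer regular. If $f\in\mathcal D_\alpha$, then $f^*$ is quasi-continuous. Quasi-continuous functions that agree a.e. agree q.e. The functions in $\mathcal D_\alpha$ vanishing q.e. on a given Borel set form a closed invariant subspace.

**(P2)** For every Borel $A\subset\mathbb T$ there is a positive measure $\nu_A$ on $\mathbb T$, with mass and energy at most $C_\alpha(A)$, whose potential $U_A$ is at least $1$ a.e. on $A$. Moreover $\|U_A\|_1+\mathcal E(U_A)\lesssim C_\alpha(A)$.

**(P3)** We have
$$\mathcal E(\psi)\asymp\iint\frac{|\psi(\zeta)-\psi(\xi)|^2}{|\zeta-\xi|^{2-\alpha}}\,dm\,dm\asymp\int_{\mathbb D}|\nabla P\psi|^2(1-|z|)^\alpha dA .$$
If $\Phi$ is bounded and locally Lipschitz on $\mathbb A=\{\frac12<|z|<1\}$, with radial limits $\phi$, then $\mathcal E(\phi)\lesssim\int_{\mathbb A}|\nabla\Phi|^2(1-|z|)^\alpha dA$.

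**(Domination)** If $f,g\in\mathcal D_\alpha$, $f$ is outer and $|g|\le C|f|$, then $g\in[f]$ ([RS1] for $\alpha=0$; [Al, Lemma 3.1]).

**(Weak limits)** A pointwise limit on $\mathbb D$ of a norm-bounded sequence in $[f]$ lies in $[f]$.

### Variances

Put $V_z(\psi)=\int|\psi-P\psi(z)|^2d\omega_z$. The identity function has variance $1-|z|^2$. We have
$$\int V_{r\zeta}(\psi)\,dm(\zeta)=\sum_n|\hat\psi(n)|^2(1-r^{2|n|}).$$
Integrate this against $(1-r)^{\alpha-2}dr$ if $\alpha>0$. If $\alpha=0$, divide by $1-r^2$ and let $r\to1$. For finite sums this gives
$$V_z(\psi)\le\sum_i c_iV_z(\psi_i)\ \text{ for all }z\quad\Longrightarrow\quad\mathcal E(\psi)\lesssim\sum_i c_i\,\mathcal E(\psi_i).\tag{2.1}$$
For $g\in H^2$ and holomorphic $h$ with $|h|\le1$,
$$V_z(gh)\le2V_z(g)+2|g(z)|^2V_z(h).\tag{2.2}$$

Let $Q(x,a)=x^2-a^2-2a^2\log(x/a)$. Since $V_z(O[\phi])=P[\phi^2](z)-|O[\phi](z)|^2$, we have
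$$V_z(O[\phi])=\min_{a>0}\int Q(\phi,a)\,d\omega_z,\tag{2.3}$$
with the minimum at $a=|O[\phi](z)|$. This formula and Lemma 2.1 are known; see [Al, RS2] and [BEEH, §2]. By homogeneity, for each fixed $K>1$,
$$Q(x,a)\asymp(x-a)^2+a^2\log^+\frac a{Kx}.\tag{2.4}$$
The function $Q$ decreases when either argument moves towards the other. So, for $\diamond=\min$ or $\max$,
$$Q(x\diamond y,a\diamond b)\le Q(x,a)+Q(y,b).\tag{2.5}$$
Consequently, for a countable family with $\log\inf_j\phi_j\in L^1$,
$$V_z(O[\inf_j\phi_j])\le\sum_jV_z(O[\phi_j]).\tag{2.6}$$

Define the truncation $Tf=f/O[\max(1,|f|)]$.

**Lemma 2.1.** *If $0\neq f\in\mathcal D_\alpha$, then $O[|f|]$ and $Tf$ have variances at most $V_z(f)$. If $f$ is outer, then $[Tf]=[f]$. If $h\in\mathcal B$, then $[h^N]=[h]$ for all integers $N\ge1$.*

*Proof.* For $\Theta$ inner and $O$ outer, $V_z(\Theta O)=V_z(O)+(1-|\Theta(z)|^2)|O(z)|^2$. Together with (2.6), this gives the first claim. The functions $nT(f/n)$ are dominated by $n|Tf|$, are bounded in norm, and tend to $f$. This gives the second.

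The function $\theta(x)=\min(x,nx^2)$ is $2$-Lipschitz, $\theta(a)\le a$, and $\theta(a)/\theta(x)\le\max(1,a/x)^2$. By (2.4), $Q(\theta(x),\theta(a))\lesssim Q(x,a)$ uniformly in $n$. So the functions $O[\theta(|h|)]\in[h^2]$ are bounded in norm and tend to $h$. Iteration and domination finish the proof. ∎

For outer $f$ we have $\underline Z(Tf)=\underline Z(f)$. By (P1), $Z(Tf)$ and $Z(f)$ differ by a set of capacity zero. Condition B(1) survives truncation, because $H^2$ functions are $O((1-|z|)^{-1/2})$. **We may therefore assume $f\in\mathcal B$ in Theorems A, B and C.**

**Lemma 2.2.** *Let $f\in\mathcal B$, and let $\rho:\overline{\mathbb D}\to[0,1]$ be $L$-Lipschitz. Then*
$$V_z(O[\max(|f|,\rho)])\le C_f\big(V_z(f)+L^2(1-|z|^2)\big).$$

*Proof.* Put $\phi=\max(|f|,\rho)$, $a=\max(|f(z)|,\rho(z))$ and $u=-\log|f^*|$. Apply (2.3) and (2.4) with $K=2$. First,
$$(\phi(\zeta)-a)^2\le|f(\zeta)-f(z)|^2+L^2|\zeta-z|^2.$$
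If $a=|f(z)|$, then $a^2\log^+(a/2\phi)\lesssim Q(|f|,|f(z)|)$. If $a=\rho(z)$, this logarithmic term vanishes unless $\rho(\zeta)<a/2$. In that case $a\le2L|\zeta-z|$, and the term is at most $4L^2|\zeta-z|^2u(\zeta)$. Finally, $|\zeta-z|^2d\omega_z=(1-|z|^2)\,dm$. ∎

### Localization

The next lemma combines a form of Korenblum's cutting method (see [EKR3, §2]) with Baire's theorem.

Fix $h\in\mathcal B$. Write $h\prec f$ if $h^*=0$ q.e. on $Z(f)$. Call a nonempty closed set $X\subset\mathbb T$ *$h$-good* if $h\in[F]$ for every $F\in\mathcal B$ with $h\prec F$ and $|F^*|\ge d_X$.

**Lemma 2.3.** *If $f\in\mathcal B$, $h\prec f$, and $\underline Z(f)$ is covered by countably many $h$-good sets, then $h\in[f]$.*

*Proof.* Call $c\in\mathcal B$ *admissible* if $h\in[c]$. We first show that
$$c\text{ admissible},\ g\in\mathcal B\quad\Longrightarrow\quad hg\in[cg].\tag{2.7}$$
Take polynomials $p_n$ with $p_nc\to h$. The functions $gT(p_nc)$ lie in $[cg]$ by domination and are bounded in norm. They tend to $hg$ pointwise, since $\log^+|p_nc|\to0$ in $L^1$. This proves (2.7).

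If $c_1,c_2$ are admissible, then $h\in[h^2]\subset[hc_2]\subset[c_1c_2]$. So products of admissible functions are admissible.

Let $\Sigma(f)$ be the set of points of $\mathbb T$ having no neighbourhood on which $|f|\ge|c|$ for some admissible $c$. It is closed, and it lies in $\underline Z(f)$ because small positive constants are admissible. On any compact set missing $\Sigma(f)$, we have $|f|\ge|c|$ for a single admissible $c$.

*Claim: if $\Sigma(f)$ lies in one $h$-good set $X$, then $f$ is admissible.* By Lemma 2.2, the functions $F_t=O[\max(|f|,(d_X-t)^+)]$, $t\ge0$, are bounded in norm. For $t>0$, take an admissible $c$ with $|c|\le|f|$ on $\{d_X\ge t\}$. Then $|cF_t|\le|f|$ on $\mathbb T$, so $hF_t\in[f]$ by (2.7). Letting $t\to0$ gives $hF_0\in[f]$. Since $Z(F_0)\subset Z(f)$ and $X$ is $h$-good, $F_0$ is admissible. Hence so is $hF_0$, and $h\in[hF_0]\subset[f]$. The claim follows.

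Now suppose that $\Sigma(f)\ne\emptyset$. By Baire's theorem there is an open arc $I$ meeting $\Sigma(f)$ such that $\Sigma(f)\cap\bar I$ lies in one $h$-good set. Put $f_1=O[\max(|f|,d_{\bar I})]\in\mathcal B$. Then $h\prec f_1$ and $\Sigma(f_1)\subset\Sigma(f)\cap\bar I$, so $f_1$ is admissible by the claim. But $|f|=|f_1|$ on $I$, which contradicts $I\cap\Sigma(f)\neq\emptyset$.

Thus $\Sigma(f)=\emptyset$, and $f$ dominates an admissible function. ∎

## 3. Proof of Theorem A

Our substitute for Carleson's formula is the following estimate. Here $\|\cdot\|_*$ is the BMO seminorm.

**Lemma 3.1.** *Let $f\in\mathcal B$, and let $\chi>0$ be bounded with $\|\log\chi\|_*\le B$. If $\phi=\max(|f|,\chi)$ or $\phi=\min(|f|,\chi)$, then*
$$V_z(O[\phi])\le C(1+B)\big(V_z(\phi)+V_z(f)\big).$$

*Proof.* We use an inequality going back to [BDS]: for real $b\in\mathrm{BMO}$,
$$\omega_z(b>t)\le\tfrac12\quad\Longrightarrow\quad\int(b-t)^+d\omega_z\le C\|b\|_*\,\omega_z(b>t).\tag{3.1}$$
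By Möbius invariance of BMO, it suffices to prove this for $z=0$. Let $A=\{b>t\}$. Take the parents of the maximal dyadic arcs in which $A$ has density greater than $\frac12$, and keep the maximal parents. These arcs $J$ are disjoint and cover $A$ a.e., and $A$ has density in $(\frac14,\frac12]$ in each. Hence $\langle b\rangle_J\le t+2\|b\|_*$, and $\int_J(b-t)^+dm\le12\|b\|_*m(A\cap J)$. Summing gives (3.1).

Put $a=P\phi(z)$ and $\sigma=V_z(\phi)+V_z(f)$. Since $V_z(O[\phi])\le\sigma+a^2$, we may assume that $\sigma\le a^2/100$. By (2.3) and (2.4), it suffices to show that $\Lambda(\phi)\lesssim(1+B)\sigma$, where
$$\Lambda(\psi)=a^2\int\log^+\frac{a}{8\psi}\,d\omega_z .$$
We have two estimates.

(i) If $|f(z)|\ge a/4$, then $\Lambda(|f|)\lesssim V_z(f)$, by (2.3) and (2.4).

(ii) If $\omega_z(\chi<a/2)\le20\sigma/a^2$, then $\Lambda(\chi)\lesssim B\sigma$, by (3.1) with $b=-\log\chi$.

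Chebyshev's inequality gives $\omega_z(\phi<a/2)\le4\sigma/a^2$.

For the maximum, either estimate suffices. If $|f(z)|<a/4$, then $\omega_z(|f|\ge a/2)\le16\sigma/a^2$. Since $\{\chi<a/2\}\subset\{\phi<a/2\}\cup\{|f|\ge a/2\}$, estimate (ii) then applies.

For the minimum, $|f(z)|^2\ge a^2-\sigma$ and $\{\chi<a/2\}\subset\{\phi<a/2\}$. So both estimates apply, and $\Lambda(\phi)\le\Lambda(|f|)+\Lambda(\chi)$. ∎

Fix a nonempty porous set $X$, which has measure zero, and let $d=d_X$ on $\mathbb T$. For nonzero $\psi:\mathbb T\to[0,1]$, define
$$S\psi(\zeta)=P\psi\big((1-d(\zeta)/2)\zeta\big)\qquad(\zeta\notin X).$$

**Lemma 3.2.** *The following hold, with constants depending only on $X$ and $\alpha$.*

1. *$\frac14\|\psi\|_1\,d\le S\psi\le1$.*
2. *$\|\log d\|_*\le C$ and $\|\log S\psi\|_*\le C$.*
3. *For every $k>0$, each of the functions*
$$S\psi,\qquad\max\big(\psi,\min(\tfrac12S\psi,kd)\big),\qquad\min\big(\psi,\max(2S\psi,kd)\big)$$
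*has $\mathcal E$-energy at most $C\mathcal E(\psi)$.*

*Proof.* Part 1 is Harnack's inequality.

For part 2, split an arc $I$ into $q$ equal arcs. If $q=q(X)$ is large, then $d\gtrsim|I|/q$ on one of them. Repeating this in the others gives
$$|\{\zeta\in I:d(\zeta)<cq^{-j}|I|\}|\le(1-1/q)^j|I|\qquad(j\ge1).$$
Hence $\langle\log(1+|I|/d)\rangle_I\le C$. Let $\xi$ maximize $d$ on $\bar I$. Then $d(\xi)\gtrsim|I|$, and $1\le d(\xi)/d(\zeta)\le1+|I|/d(\zeta)$ on $I$. The hyperbolic distance from $(1-d(\xi)/2)\xi$ to $(1-d(\zeta)/2)\zeta$ is at most $C+C\log(d(\xi)/d(\zeta))$. By Harnack's inequality, a bound of the same form holds for $|\log S\psi(\zeta)-\log S\psi(\xi)|$. This proves part 2.

For part 3, extend $d$ to $\mathbb A$ by $d(r\zeta)=d(\zeta)$. Put $\tau_t(z)=(1-td(z)/2)z$ for $0\le t\le1$. A change of variable on each radius gives
$$\int_{\mathbb A}|G\circ\tau_t|^2(1-|z|)^\alpha dA\le4\int_{\mathbb D}|G|^2(1-|z|)^\alpha dA .$$
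Let $U=P\psi$ and $W=U\circ\tau_1$. Then, a.e. on $\mathbb A$,
$$|\nabla W|\lesssim|\nabla U|\circ\tau_1,\qquad\frac{|W-U|}{d}\le\int_0^1|\nabla U|\circ\tau_t\,dt .$$
So both left sides have weighted square integral $\lesssim\mathcal E(\psi)$.

The three functions in part 3 are the radial limits of $W$, $\max(U,\min(W/2,kd))$ and $\min(U,\max(2W,kd))$. In the last two, the gradient of $kd$ contributes only where $U<kd<W/2$ or $2W<kd<U$, respectively. At such points $k\le2|W-U|/d$. Now apply (P3). ∎

Lemma 3.1 with $f=1$, together with Lemma 3.2, gives
$$\mathcal E(O[S\psi])\lesssim\mathcal E(\psi).\tag{3.2}$$

**Proposition 3.3.** *$X$ is $h$-good for every $h\in\mathcal B$.*

*Proof.* Let $F\in\mathcal B$ satisfy $h\prec F$ and $|F|\ge d$.

*Step 1: $O[S|F|]\in[F]$.* For $k\ge1$, put $\phi_k=\max(|F|,\min(\frac12S|F|,kd))$. Then $\phi_k\le k|F|$, so $O[\phi_k]\in[F]$. These functions are bounded in norm by Lemmas 3.1 and 3.2. Their limit $O[\max(|F|,\frac12S|F|)]$ therefore lies in $[F]$. Now use (3.2) and domination.

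*Step 2: $O[S|h|]\in[F]$.* Fix $n$, and let $A_\tau=\{|h^*|\ge1/n,\ |F^*|\le\tau\}$. Outside an open set of arbitrarily small capacity, these sets are compact. As $\tau\to0$ they decrease to a set of capacity zero. So we can choose $\tau$ with $C_\alpha(A_\tau)\le1/n$. Put
$$\psi_n=\min\big((|h|-1/n)^+,(1-U_{A_\tau})^+\big).$$
Then $\psi_n\le|F|/\tau$, $\sup_n\mathcal E(\psi_n)<\infty$, and $\psi_n\to|h|$ in $L^1$. Since $S\psi_n\le S|F|/\tau$, Step 1 and (3.2) show that, for large $n$, the $O[S\psi_n]$ form a bounded sequence in $[F]$. By Lemma 3.2(1) and dominated convergence, this sequence tends pointwise to $O[S|h|]$.

*Step 3: $h\in[F]$.* Now put $\phi_k=\min(|h|,\max(2S|h|,kd))$. By Lemma 3.2(1), $\phi_k\le C_kS|h|$. By Lemmas 3.1 and 3.2 and Step 2, the $O[\phi_k]$ form a bounded sequence in $[F]$. Its limit is $h$. ∎

*Proof of Theorem A.* One inclusion is (P1). For the other, let $0\ne h\in\mathcal D_\alpha$ vanish q.e. on $Z(f)$, and put $h_1=O[\min(1,|h|)]\in\mathcal B$. Then $h\in[h_1]$ by Lemma 2.1 and domination, and $h_1\prec f$ by (P1). Proposition 3.3 and Lemma 2.3 give $h_1\in[f]$. ∎

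## 4. Proof of Theorem B

Here $\alpha=0$. Hölder's inequality shows that $\log|f^*|\in L^p$ implies condition 1 with $\gamma=1/p$. So the theorem under condition 1 shows that the sets in condition 2 are $1$-good, and Lemma 2.3 then settles condition 2. A set of packing dimension less than $1$ is covered by countably many closed sets $X$ with $|X_t|=O(t^{\mu})$, $\mu=\mu(X)>0$, and these have $\log d_X\in L^2$.

It remains to treat condition 1. Put $u=-\log|f^*|$ and $\kappa=1-\gamma$. Evaluating $Pu$ above an arc $I$, at height comparable to $|I|$, gives
$$\int_Iu\,dm\lesssim|I|^\kappa .\tag{4.1}$$

We shall construct a function $g$ close to $1$ that vanishes at the centres of a sparse family of arcs covering the set where $f$ is small. On these arcs we then insert the modulus of $f$.

Fix a large integer $n$. Constants will not depend on $n$, and $o(1)$ refers to $n\to\infty$. As in Step 2 above, choose $\tau\in(0,1)$ such that $A=\{|f^*|<\tau\}$ has $C_0(A)\le8^{-n}$. Let $\nu=\nu_A$.

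**Step 1: heavy arcs.** Put $\delta_k=\exp(-4^k)$ and $N=3/\kappa$. For $k\ge n$, partition $\mathbb T$ into equal arcs $J$ of length between $\delta_k^N/2$ and $\delta_k^N$; these form generation $k$. Let $\zeta_J$ be the centre of $J$, let $3J$ be its closed concentric triple, and let $J_k(\zeta)$ be the arc of generation $k$ containing $\zeta$. Splitting the potential at the distances $\delta_k^N/2$ gives
$$U_A(\zeta)\le C4^n\nu(\mathbb T)+C\sum_{k\ge n}4^k\nu(3J_k(\zeta)).$$
The first term is $o(1)$. So, for a suitable constant $B$, the numbers $a_J=B4^k\nu(3J)$ satisfy $\sum_ka_{J_k(\zeta)}\ge3$ a.e. on $A$.

Let $\mathcal H_k$ consist of the arcs of generation $k$ with $a_J\ge2^{-k}$. Then
$$\#\mathcal H_k\lesssim8^k,\qquad\sum_{k:\,J_k(\zeta)\in\mathcal H_k}a_{J_k(\zeta)}\ge2\quad\text{for a.e. }\zeta\in A.\tag{4.2}$$

**Step 2: a recursive product.** For $J\in\mathcal H_k$, put $s=1-\bar\zeta_Jz$ and
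$$\lambda_J(z)=\frac2{4^k}\int_{\delta_k}^{\sqrt{\delta_k}}\frac{dt}{s+t}.$$
Here $\operatorname{Re}s\ge0$ and $|s|=|z-\zeta_J|$. The function $1-\lambda_J$ is the mean of $s/(s+t)$ with respect to $dt/t$. Therefore
$$|1-\lambda_J|\le\min(1,|s|/\delta_k),\qquad|\lambda_J|\le\frac{\sqrt{\delta_k}}{1-|z|},\tag{4.3}$$
$$|\lambda_J'|\le4^{1-k}\int_{\delta_k}^{\sqrt{\delta_k}}\frac{dt}{(|s|+t)^2}\le\frac{\sqrt{\delta_k}}{(|s|+\delta_k)(|s|+\sqrt{\delta_k})}\le\frac1{\delta_k}.\tag{4.4}$$
Set $g_{n-1}=1$ and
$$g_k=g_{k-1}\prod_{J\in\mathcal H_k}(1-t_J\lambda_J),\qquad t_J=\min\Big(1,\frac{a_J}{|g_{k-1}(\zeta_J)|}\Big),$$
where $t_J=1$ if the denominator vanishes. Every factor has modulus at most $1$, so $\|g_k'\|_\infty\lesssim8^k/\delta_k$. By (4.2) and (4.3), $g_k$ converges locally uniformly to a function $g$ with $|g|\le1$ and $|1-g(z)|\le o(1)/(1-|z|)$.

We claim that $\mathcal E(g)=o(1)$. Since
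$$t_J|g_{k-1}(z)|\le a_J+C8^k\delta_{k-1}^{-1}|z-\zeta_J|,$$
the product rule gives
$$|g'|\le\sum_k\sum_{J\in\mathcal H_k}a_J|\lambda_J'|+C\sum_k\frac{8^k}{\delta_{k-1}}\sum_{J\in\mathcal H_k}|z-\zeta_J|\,|\lambda_J'|.\tag{4.5}$$
By (4.4), the $L^2(\mathbb D)$ norm of $(z-\zeta_J)\lambda_J'$ is $\lesssim2^k\sqrt{\delta_k}=2^k\delta_{k-1}^2$. So the second sum has norm $\lesssim\sum_{k\ge n}128^k\delta_{k-1}=o(1)$.

For $\xi\in3J$ and $t\ge\delta_k$, we have $|z-\xi|+t\le2(|z-\zeta_J|+t)$. The arcs $3J$ of one generation have bounded overlap, and the intervals $[\delta_k,\sqrt{\delta_k}]$ are disjoint. By (4.4), the first sum in (4.5) is therefore at most
$$C\int\!\!\int_0^\infty\frac{dt}{(|z-\xi|+t)^2}\,d\nu(\xi)=C\int\frac{d\nu(\xi)}{|z-\xi|}.$$
Its squared $L^2(\mathbb D)$ norm is $\lesssim\iint\log(4/|\xi-\xi'|)\,d\nu\,d\nu\le8^{-n}$. This proves the claim.

**Step 3: the terminal arcs cover $A$.** Call $J\in\mathcal H_k$ *terminal* if $t_J=1$. For such an arc, (4.3) gives
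$$|g(z)|\le|z-\zeta_J|/\delta_k .\tag{4.6}$$
If $J=J_k(\zeta)\in\mathcal H_k$ is not terminal, then $|g_k(\zeta_J)|\le|g_{k-1}(\zeta_J)|-a_J$, because $\lambda_J(\zeta_J)=1$. The derivative bounds and $|J|\le\delta_k^3$ then give
$$|g_k(\zeta)|\le|g_{k-1}(\zeta)|-a_J+C8^k\delta_k^2 .$$
Also, $|g_k(\zeta)|$ is nonincreasing in $k$. If $\zeta$ satisfied (4.2) and lay in no terminal arc, summation would give $2\le1+o(1)$. So for large $n$ the terminal arcs cover almost all of $A$.

**Step 4: inserting $f$.** For each terminal $J$, put
$$\rho_J=\min(1,\operatorname{dist}(\cdot,J)/|J|),\qquad f_J=O[\max(|f|,\rho_J)],$$
and let $F=O[\inf_J|f_J|]$, where an empty infimum is $1$. Then $|f|\le|F|\le1$, and $|F|=|f|$ a.e. on $A$. Hence $|F|\le|f|/\tau$.

The function $-\log|f_J^*|$ is at most $u$ and is supported in $\{|\zeta-\zeta_J|\le\frac32|J|\}$. By (4.1), its integral is $\lesssim|J|^\kappa\le\delta_k^3$. In particular $\|\log|F^*|\|_1=o(1)$.

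If $|z-\zeta_J|\ge3|J|$, then
$$V_z(f_J)\le1-|f_J(z)|^2\le-2\log|f_J(z)|\lesssim\frac{\delta_k^3(1-|z|^2)}{|z-\zeta_J|^2}.$$
If $|z-\zeta_J|<3|J|$, then $|g(z)|^4\lesssim|J|^4\delta_k^{-4}$, and Lemma 2.2 applies with $L=1/|J|$. Using (4.6), in both cases we get
$$|g(z)|^4V_z(f_J)\lesssim\delta_k\big(V_z(f)+1-|z|^2\big).$$
Sum over $J$, using (2.6) and (4.2). Then (2.2) gives
$$V_z(g^2F)\le8V_z(g)+o(1)\big(V_z(f)+1-|z|^2\big).$$
By (2.1), $\mathcal E(g^2F)=o(1)$. By domination, $g^2F\in[f]$. Since $g^2F\to1$ pointwise as $n\to\infty$, we conclude that $1\in[f]$. ∎

## 5. Proof of Theorem C

We first strengthen domination by a logarithm. Compare [AR]; here no function of $\log f$ is assumed to have finite energy.

**Lemma 5.1.** *Let $f,g\in\mathcal B$. If $|g|^N\log(1/|f|)$ is bounded on $\mathbb D$ for some integer $N\geq 1$, then $g\in[f]$.*

*Proof.* Put $u=-\log|f^*|$. By Lemma 2.1 we may replace $g$ by $cg^N$, and so assume that $Pu\le1/|g|$ on $\mathbb D$.

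Fix $z$, and put $\lambda=|g(z)|$ and $A=\{|g^*|<\lambda/2\}$. Then $\omega_z(A)\le4\lambda^{-2}V_z(g)$. We claim that also
$$\int_Au\,d\omega_z\le8\lambda^{-3}V_z(g).\tag{5.1}$$
Let $\Omega=\{w\in\mathbb D:|g(w)|>\lambda/2\}$ and $H=P[u1_A]-8\lambda^{-3}P[|g-g(z)|^2]$. On $\partial\Omega\cap\mathbb D$ we have $Pu\le2/\lambda$ and $P[|g-g(z)|^2]\ge\lambda^2/4$, so $H\le0$ there. Hence $H^+1_\Omega$ is subharmonic on $\mathbb D$, and it is bounded by $2/\lambda$.

Its radial limits vanish a.e. Indeed, a radius ending in $A$ eventually stays outside $\Omega$, while $P[u1_A]\to0$ along almost every other radius. So $H^+1_\Omega=0$. Since $z\in\Omega$, (5.1) follows.

For $0<\delta<1$, put $\theta(x)=e^{-\delta/x^2}$, $\phi=\max(|f|,\theta(|g|))$ and $h_\delta=O[\phi]$. Where $\phi>|f|$, we have $\delta/|g|^2<u\le1/|g|$, and hence $u<1/\delta$. Thus $|h_\delta|\le e^{1/\delta}|f|$.

Apply (2.3) with $a=\max(|f(z)|,\theta(\lambda))$. On $A$ we have $Q(\phi,a)\le1+2u$. Off $A$, use (2.5) and the inequality $Q(x,y)\le2\log^2(x/y)$ for $x,y\le1$. They give
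$$Q(\phi,a)\le Q(|f|,|f(z)|)+C\lambda^{-6}|g-g(z)|^2 .$$
With (5.1), we obtain $V_z(h_\delta)\le V_z(f)+C\lambda^{-6}V_z(g)$. By (2.2) and (2.1), the functions $g^3h_\delta$ are bounded in norm. They lie in $[f]$ and tend to $g^3$ as $\delta\to0$. Hence $g\in[g^3]\subset[f]$. ∎

*Proof of Theorem C.* Let $u=-\log|f^*|$ and $A_j=\{u>2^j\}$ for $j\ge0$. By hypothesis, $\nu=\sum_j2^{j\alpha}\nu_{A_j}$ is a finite measure. Put
$$G_j(z)=\int(1-z\bar\zeta)^{-\alpha}d\nu_{A_j}(\zeta),\qquad G=\sum_j2^{j\alpha}G_j .$$
These functions take values in the sector $|\arg w|\le\pi\alpha/2$. By Fatou's lemma, $|G_j^*|\ge c:=\cos(\pi\alpha/2)$ a.e. on $A_j$.

The function $H_j=(G_j/c)^{1/\alpha}$ has nonnegative real part. So $\operatorname{Re}\frac{H_j}{1+H_j}$ is bounded, nonnegative, and at least $\frac12$ a.e. on $A_j$. Therefore $\omega_z(A_j)\le2|H_j(z)|$. Since $u\le1+\sum_j2^j1_{A_j}$ and $1/\alpha>1$,
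$$Pu\le1+C\sum_j\big(2^{j\alpha}\operatorname{Re}G_j\big)^{1/\alpha}\le1+C|G|^{1/\alpha}.\tag{5.2}$$

For $t>0$ put $g_t=1/(1+tG)$. We claim that $\mathcal E(g_t)\lesssim t\nu(\mathbb T)$. Choose $\varepsilon\in(0,1)$ with $(1+\varepsilon)\alpha<1$. For $r<1$, put $K(z)=tG(rz)$ and $b=(1+K)^{-\varepsilon}=\sum b_nz^n$, so that $|b|\le1$. Computing with Taylor coefficients gives
$$\frac1\pi\int_{\mathbb D}b'\,\overline{K'}(1-|z|^2)^\alpha dA=t\alpha\int\sum_{n\ge1}\frac n{n+\alpha}b_n(r\zeta)^n\,d\nu(\zeta).$$
The inner sum equals $b(r\zeta)-\alpha\int_0^1b(xr\zeta)x^{\alpha-1}dx$, so its modulus is at most $2$. On the other hand, $b'\overline{K'}=-\varepsilon|K'|^2(1+K)^{-1-\varepsilon}$, and
$$\operatorname{Re}(1+K)^{-1-\varepsilon}\gtrsim|1+K|^{-1-\varepsilon}\ge|1+K|^{-4}.$$
Thus $\mathcal E(1/(1+K))\lesssim t\nu(\mathbb T)$. Letting $r\to1$ proves the claim.

Having positive real part, $g_t$ is outer, so $g_t\in\mathcal B$. By (5.2) and Lemma 5.1, $g_t\in[f]$. Letting $t\to0$ gives $1\in[f]$. ∎

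## 6. Proof of Theorem D

The idea of alternating fine subdivision with shrinking comes from [CFG, Ma]. Malman's estimate rests on Carleson's formula for $\alpha=0$. We use a different estimate, and we insert Cantor steps to retain porosity.

Start with a closed arc $E_1$ of length $\ell_1=1$, and put $M_1=1$. Suppose that $E_k$ consists of $M_k$ closed arcs of length $\ell_k$.

1. Cut each arc into $N_k$ *cells* of length $s_k=\ell_k/N_k$.
2. In each cell perform $n_k\ge0$ Cantor steps. A step replaces each arc by its two end arcs of relative length $\lambda$, where $2^{-1/\alpha}<\lambda<\frac12$ is fixed. This leaves $M_{k+1}=2^{n_k}N_kM_k$ arcs of length $b_k=\lambda^{n_k}s_k$.
3. Shrink these arcs concentrically to length $y_k\le b_k$, obtaining $E_k'$. Shrink them again to length $\ell_{k+1}\le y_k/2$, obtaining $E_{k+1}$.

Let $E=\bigcap_kE_k$. Every cell meets $E$, so $d_E\le s_k$ on $E_k$.

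**Lemma 6.1.** *Let $0<\alpha<1$. Suppose that numbers $r_k\ge1$ satisfy $r_{k+1}\ell_{k+1}\ge30r_ky_k$, $s_ke^{r_k}\to0$ and $\sum_k\varepsilon_k<\infty$, where*
$$\varepsilon_k=e^{r_k}\big[(M_kN_ks_k^\alpha)^{-1/2}+(M_{k+1}y_k^\alpha)^{-1/2}\big].$$
*Then no $f\in\mathcal D_\alpha$ with $|f^*|\le Cd_E$ is cyclic.*

*Proof.* Let $g=T(pf)$, where $p$ is a polynomial and $pf\neq0$. The function $\theta_k(x)=\min(1,r_k^{-1}\log(1/x))$ is $e^{r_k}$-Lipschitz on $[0,1]$. Put $q_k=\langle\theta_k(|g^*|)\rangle_{E_k}$. Since $s_ke^{r_k}\to0$, we have $q_k=1$ for large $k$. We show that
$$q_{k+1}\le q_k+C\varepsilon_k\mathcal E(g)^{1/2},\tag{6.1}$$
with $C$ independent of $p$ and $k$. Put $\psi(\xi)=\theta_k(|g((1-y_k)\xi)|)$. By (P3), $\mathcal E(\psi)\lesssim e^{2r_k}\mathcal E(g)$.

Let $J$ be an arc of $E_{k+1}$, and let $\xi$ lie in the concentric arc of $E_k'$. The Poisson kernel at $z=(1-y_k)\xi$ is at least $1/(4y_k)$ on $J$. Since $|g|\le1$,
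$$\log\frac1{|g(z)|}\ge\frac{\ell_{k+1}}{8\pi y_k}\Big\langle\log\frac1{|g^*|}\Big\rangle_J\ge\frac{r_k}{r_{k+1}}\Big\langle\log\frac1{|g^*|}\Big\rangle_J .$$
Hence $\psi(\xi)\ge\langle\theta_{k+1}(|g^*|)\rangle_J$, and so $\langle\psi\rangle_{E_k'}\ge q_{k+1}$.

Next, suppose that $Y$ consists of $M$ non-overlapping arcs of length $b$, and that $Y'\subset Y$ occupies the same proportion, at least $c$, of each. The double integral in (P3) and the Cauchy–Schwarz inequality give
$$|\langle\psi\rangle_Y-\langle\psi\rangle_{Y'}|\le C_c(Mb^\alpha)^{-1/2}\mathcal E(\psi)^{1/2}.$$
Apply this to each Cantor step. Then apply it to the shrinking from $b_k$ to $y_k$, performed by halvings and one last step of ratio at least $\frac12$. Both resulting sums are geometric, because $2\lambda^\alpha>1$ and $\alpha>0$. We get
$$|\langle\psi\rangle_{E_k}-\langle\psi\rangle_{E_k'}|\lesssim\varepsilon_k\mathcal E(g)^{1/2}.$$

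Finally, Parseval's identity gives $\|g^*-g((1-y_k)\,\cdot)\|_2^2\le y_k^{1-\alpha}\mathcal E(g)$. Since $|E_k|=M_kN_ks_k$ and $y_k\le s_k$, it follows that $|q_k-\langle\psi\rangle_{E_k}|\lesssim\varepsilon_k\mathcal E(g)^{1/2}$. This proves (6.1).

Summing (6.1) gives $1\le q_1+C\mathcal E(g)^{1/2}$. If $p_nf\to1$ in $\mathcal D_\alpha$, then $q_1\to0$, and $\mathcal E(T(p_nf))\to0$ by Lemma 2.1. This is a contradiction. ∎

We also use the theorem of Taylor and Williams [TW]: every Carleson set $E$ is the exact zero set of an outer function in $A^\infty$. Such a function is $O(d_E)$.

*Proof of (a).* Take $r_1=1$ and
$$n_k=0,\qquad N_k=\lceil e^{kr_k}\rceil,\qquad y_k=\frac{s_k}{120},\qquad\ell_{k+1}=\frac{30r_ky_k}{r_{k+1}},$$
where $r_{k+1}\ge60r_k$ is still to be chosen. Then $M_k\ell_kr_k=4^{1-k}$, and $M_k$ is fixed before $r_k$ is chosen. For $k\ge2$, choose $r_k$ so large that $\ell_k\ge e^{-r_k}$ and $\log r_k\ge kM_k$. Then
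$$e^{-(k+2)r_k}\le s_k\le e^{-kr_k},\qquad M_{k+1}y_k^\alpha\asymp M_kN_ks_k^\alpha\ge e^{(k(1-\alpha)-1)r_k}.$$
So Lemma 6.1 applies for every $\alpha\in(0,1)$.

We have $C_0(E)\lesssim M_k/\log(1/\ell_k)\le1/k$, so $C_0(E)=0$. The set $E_k\setminus E_{k+1}$ is a union of non-overlapping arcs of length comparable to $s_k$ that miss $E$. Hence
$$\int_{E_k\setminus E_{k+1}}\log(1/d_E)\,dm\lesssim M_k\ell_k\log(e/s_k)\lesssim k4^{-k}.$$
Thus $E$ is a Carleson set. Its Taylor–Williams function $f_0$ is not cyclic in $\mathcal D_\alpha$ for any $0<\alpha<1$, and therefore not in $\mathcal D_0$ either. ∎

*Proof of (b).* Use the same construction, with $f=O[d_E]$. After multiplying $f_0$ by a constant, $d_E=\max(|f_0|,d_E)$ on $\mathbb T$, so $f\in\mathcal D_0$ by Lemma 2.2. We have $\underline Z(f)=E$, and $f$ is not cyclic by Lemma 6.1.

Put $t_k=(2/\alpha)\log M_k$. Since $M_{k+1}\le1/s_k$, we have $t_{k+1}\le2(k+2)r_k/\alpha$. For $t_k\le t\le t_{k+1}$,
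$$C_\alpha(\{d_E<e^{-t}\})\lesssim M_k(\ell_k^\alpha+e^{-\alpha t})\le M_kr_k^{-\alpha}+e^{-\alpha t/2}.$$
So the integral in (b) is at most a constant times
$$1+\sum_kM_kr_k^{-\alpha}\int_1^{2(k+2)r_k/\alpha}t^{\alpha-1}\eta(1/t)\,dt .$$
With $k$ and $M_k$ fixed, the $k$th term tends to $0$ as $r_k\to\infty$. For $k\ge2$, choose $r_k$ so large that this term is also at most $2^{-k}$. ∎

*Proof of (c).* Put $r_1=1$ and define recursively
$$B_k=4^ke^{2r_k},\quad N_k=\big\lceil(kB_k)^{1/(1-\alpha)}\big\rceil,\quad R_k=((k+1)B_k)^{1/\alpha},\quad r_{k+1}=30r_kR_k .$$
These numbers do not depend on the $n_k$. Define $y_k$ by $M_{k+1}y_k^\alpha=B_k$, and put $\ell_{k+1}=y_k/R_k$.

Then $M_k\ell_k^\alpha=1/k$, so $C_\alpha(E)=0$. Moreover,
$$M_{k+1}b_k^\alpha\ge M_kN_ks_k^\alpha=N_k^{1-\alpha}/k\ge B_k .$$
Hence $y_k\le b_k$ and $\varepsilon_k\le2^{1-k}$.

Fix $\beta\in(\alpha,1)$ with $2\lambda^\beta<1$. Since $\ell_k\to0$ as $n_{k-1}\to\infty$, we can arrange that, for $k\ge2$,
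$$\ell_k\le e^{-2r_k},\qquad N_k\ell_k^{\beta-\alpha}\le2^{-k},\qquad\eta(4\ell_k)\le\frac1{kN_k}.$$
Lemma 6.1 now applies. The arcs $G$ removed in passing from $E_k$ to $E_{k+1}$ satisfy
$$\sum|G|^\beta\lesssim M_kN_ks_k^\beta\le N_k\ell_k^{\beta-\alpha}.$$
So $d_E^{\beta-1}\in L^1$. Thus $|E_t|=O(t^{1-\beta})$ and $E$ is a Carleson set. Let $f$ be its Taylor–Williams function.

It remains to find the gaps. Let $I$ be an arc with $4\ell_{k+1}\le|I|<4\ell_k$. If the middle quarter of $I$ misses $E$, it is a gap of length $|I|/4$. Otherwise there are two cases.

* If $|I|\ge4b_k$, let $j\ge0$ be least with $4\lambda^js_k\le|I|$. Then $j\le n_k$ and $\lambda^js_k\gtrsim|I|/N_k$. The arc $I$ contains an arc present after $j$ Cantor steps, and that arc contains an arc of comparable length missing $E$.
* If $|I|<4b_k$, the middle quarter of $I$ meets an arc of $E_{k+1}$. This arc is adjacent to an arc of length $b_k/4>|I|/16$ missing $E$, of which a portion of length $|I|/16$ lies in $I$.

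In every case, $I$ contains an arc of length $c|I|/N_k$ missing $E$. For large $k$, this length is at least $\eta(|I|)|I|$. ∎
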